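\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
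\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Division Algebras and Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Grove and Thorbergsson showed that, in cohomogeneity two or more, the only polar actions on simply connected closed manifolds of positive curvature are those on rank one symmetric spaces. Their argument passes through compact buildings, with separate treatments of the reducible actions and of the actions of type $\mathsf C_3$.

We give a short proof that covers all cases at once. The slice representations along a section are glued to one Euclidean space $V$, and the linear relations among the isotropy algebras are shown to form the imaginary part of a normed division algebra acting on $V$. The manifold is the unit sphere of $V$ or its projective space over this algebra. The Cayley plane occurs when the algebra is not associative.
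\end{abstract}

\maketitle

The classical manifolds of positive curvature, the compact rank one symmetric spaces, are built from the four normed division algebras. A recurring theme in the subject is that suitable symmetries force a positively curved manifold to be one of them. Here we prove a theorem of this kind by locating the division algebra in the group action itself.

An isometric action is \emph{polar} if it has a \emph{section}, a complete immersed submanifold that intersects every orbit and is always perpendicular to the orbits. The dimension of a section is the \emph{cohomogeneity}. As in \cite{FGT1}, the group $\G$ is \emph{compact and connected and does not act trivially}. We give a new proof of the main result of that paper:

\begin{main}[Fang, Grove and Thorbergsson]\label{A}
Let $M$ be a closed simply connected manifold of positive sectional curvature with a polar $\G$ action of cohomogeneity $k\ge 2$. Then there is a $\G$ equivariant diffeomorphism from $M$ to a compact rank one symmetric space on which $\G$ acts isometrically and in a polar fashion.
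\end{main}

The proof in \cite{FGT1} has three parts. For most irreducible actions, a theorem of Tits \cite{Ti} covers the chamber system of the action by a building, which is given a compact topology and identified by means of \cite{BSp,GKMW}. Lytchak \cite{Ly} used the same method independently for polar foliations of symmetric spaces. The reducible actions need a characterization of Hopf fibrations, which rests on the topology of sphere fibrations and on classifications of cohomogeneity one actions on cohomology projective spaces. Finally, the actions of type $\mathsf C_3$, among them two on the Cayley plane \cite{PTh,GK}, need a further classification, carried out in \cite{FGT2} and in \cite{KL}.

The proof below uses none of these results, and it does not distinguish between types of actions. It has three steps. The first one records all that we need from the curvature assumption.

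\begin{main}\label{B}
The universal cover of a section, with the lifted polar group, is equivariantly diffeomorphic to the unit sphere of a linear reflection group. Moreover, the isotropy algebras along the section span the Lie algebra $\fg$ of $\G$.
\end{main}

Let $\fa$ be the space on which the reflection group acts, $\fh$ the principal isotropy algebra, and $\fh\oplus\fm_\alpha$ the isotropy algebra of the mirror $\alpha^\perp$. We form the \emph{external} direct sums
\[
\hg=\fh\oplus\bigoplus_\alpha\fm_\alpha,\qquad V=\fa\oplus\bigoplus_\alpha\fm_\alpha .
\]
Since $k\geq 2$, any two mirrors meet in the section. This is enough to define a bracket on $\hg$ and to let $\hg$ operate on $V$, although the Jacobi identity may fail. The kernel $\fn$ of the natural map $\hg\to\fg$ is the space of \emph{relations} among the isotropy algebras. For the standard action of a $2$-torus on $\C\mathbb P^2$, for instance, there are three isotropy circles, there is one relation, and $V=\C^3$. The main point of the paper is the following.

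\begin{main}\label{C}
The space $\A=\R\oplus\fn$ is a normed division algebra. If $\A$ is associative, then $V$ is an $\A$ module and the operation of $\hg$ on $V$ preserves brackets. Otherwise $k=2$ and $V=\Oct^3$.
\end{main}

Accordingly, we let $M'$ be the unit sphere of $V$, its complex or quaternionic projective space, or the Cayley plane.

\begin{main}\label{D}
The Lie algebra $\fg$ acts on $M'$ by Killing fields, with the same isotropy algebras and slice representations along a section as on $M$.
\end{main}

Theorem \ref{A} then follows from a covering argument.

\smallskip
We rely on some general facts about polar actions and reflection groups, on Wilking's decomposition of Jacobi fields, and on Hurwitz's theorem. They are stated where they are used. Two classical lists enter as well, each in one short lemma: the polar representations with a two dimensional section, and the transitive linear actions on spheres.

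Several ideas are borrowed. The first half of Theorem \ref{B} is due to \cite{FGT1}, and we reprove it by a streamlined form of the soul argument given there. The second half extends an observation on cohomogeneity one manifolds, see \cite{Wi,GWZ}. Assembling a linear structure from slice representations of rank two is in the spirit of Eschenburg and Heintze's proof \cite{EH1} of Dadok's theorem. Recovering an action from its isotropy groups is the theme of \cite{GZ} and \cite{KL}. To our knowledge, the use of the space of relations, and with it Sections \ref{glue}--\ref{algebra}, is new.

\smallskip
Section \ref{prelim} collects background and the two lemmas just mentioned, and Theorem \ref{B} is proved in Section \ref{sections}. The spaces $\hg$ and $V$ are set up in Section \ref{glue}, and the relations are analyzed in Section \ref{frames}. Theorems \ref{C} and \ref{D} are proved in Section \ref{algebra}, and Theorem \ref{A} in Section \ref{recognition}.

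\section{Preliminaries}\label{prelim}

We begin with the linear theory. Mirrors are labeled by unit normals $\alpha$, one for each mirror, and we write $\alpha(y)=\la\alpha,y\ra$.

\begin{thm}[Dadok \cite{Da}]\label{dadok}
A polar representation of a compact connected group $\K$ has the same orbits as the isotropy representation of a symmetric space. In particular, its Weyl group acts on a section $\ft$ as a reflection group, and the representation space is an orthogonal sum $\ft\oplus\bigoplus V_\alpha$, with one summand $V_\alpha\neq0$ for each mirror, such that:
\begin{itemize}
\item The tangent space to the orbit of $y\in\ft$ is the sum of the $V_\alpha$ with $\alpha(y)\ne0$.
\item The isotropy group $\K_\alpha$ of a generic point of $\alpha^\perp\subset\ft$ fixes $\alpha^\perp$ pointwise and is transitive on the unit sphere of $\R\alpha\oplus V_\alpha$.
\end{itemize}
\end{thm}

Let $\H$ be the pointwise stabilizer of $\ft$, and let $\fm_\alpha$ be the orthogonal complement of $\fh$ in $\fk_\alpha$ for a bi-invariant metric. Then $X\mapsto X\alpha$ is an isomorphism of $\H$ modules $\fm_\alpha\to V_\alpha$. Evaluating at a regular point of $\ft$ shows that
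\begin{equation}\label{direct}
\fk=\fh\oplus\bigoplus\fm_\alpha .
\end{equation}

\begin{lem}[Disjointness]\label{disjoint}
Suppose $\dim\ft=2$, and let $\alpha^\perp,\beta^\perp$ be distinct mirrors that are not perpendicular. Then the $\H$ modules $V_\alpha$ and $V_\beta$ have no isomorphic irreducible submodules.
\end{lem}

\begin{proof}
The Weyl group is irreducible, and hence so is the representation. By \cite{Da,EH2}, its image is either the connected isotropy group of a symmetric space of noncompact type, or one of five exceptions listed below.

In the first case, $V_\alpha$ is the sum of the root spaces $\mathfrak p_\lambda$ of the restricted roots $\lambda$ proportional to $\alpha$, and each $\mathfrak p_\lambda$ is $\H$ invariant. Let $\lambda,\mu$ be roots that are neither proportional nor perpendicular. Exchanging them if necessary, we have $\lambda(\mu^\vee)=\pm1$. In the group $\mathsf{SL}(2,\R)$ attached to $\mu$, the element $-1\in\SO(2)$ gives an element of $\H$ that acts on each root space $\mathfrak p_\kappa$ by $(-1)^{\kappa(\mu^\vee)}$. It is $-1$ on $\mathfrak p_\lambda$ and $+1$ on $\mathfrak p_\mu$, which proves the claim.

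Each exception has two families of two perpendicular mirrors, and a subgroup of $\H$ tells the families apart:
\begin{itemize}
\item $\SO(2)\times\Spin(7)$ on $\R^2\otimes\R^8$. The summands have dimensions $1$ and $6$, and $\SU(3)\subset\H$ is irreducible on the latter.
\item $\SO(2)\times\G_2$ on $\R^2\otimes\R^7$, with $\ft$ spanned by $e_1\otimes f_1$ and $e_2\otimes f_2$. Consider all $(\epsilon,g)$ with $\epsilon=\pm1$, $gf_1=\epsilon f_1$ and $gf_2=\epsilon f_2$. They fix the lines $\R(e_1\otimes f_2\pm e_2\otimes f_1)$ pointwise. In the other summands $e_i\otimes\{f_1,f_2\}^\perp$, those with $\epsilon=1$ fix only the multiples of $e_i\otimes (f_1\times f_2)$, and those with $\epsilon=-1$ reverse these.
\item $\SU(2)\times\SU(q)$ on $\C^2\otimes\C^q$, $q\ge3$. The circle in $\H$ formed by the pairs $(\mathrm{diag}(z,\bar z),\mathrm{diag}(\bar z,z,1,\dots,1))$ has weights $\pm2$ on one family and $0,\pm1$ on the other.
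\item $\SU(5)$ on $\Lambda^2\C^5$. Under $\SU(2)\times\SU(2)\subset\H$ the summands are the vector representation $\R^4$ of $\SO(4)$, and $\R\oplus\C^2$.
\item $\Spin(10)$ on $\C^{16}$. Under $\SU(4)\subset\H$ the summands are $\R^6$ and $\R\oplus\C^4$.\qedhere
\end{itemize}
\end{proof}

The next fact is known, cf.\ \cite{BN}.

\begin{lem}[Great Circle]\label{circle}
Let a compact group $\K$ act linearly and transitively on a unit sphere. For any orthonormal vectors $e,u$ there is an $X\in\fk$ with $Xe=u$ and $Xu=-e$.
\end{lem}

\begin{proof}
By the classification of Montgomery, Samelson and Borel (see \cite[7.13]{Be}), the image of $\K$ contains one of $\SO(n)$, $\SU(n)$ with $n\ge2$, $\Sp(n)$, $\G_2$, $\Spin(7)$ or $\Spin(9)$, acting transitively in the standard way. In the first three cases the two equations define a skew-Hermitian map on the span of $e$ and $u$ over $\R$, $\C$ or $\Ham$. In the complex case it is traceless unless this span is a line, so it always extends to an element of $\fk$. For $\G_2$ and $\Spin(7)$ the sphere is isotropy irreducible, hence normal homogeneous, and its geodesics are orbits of one parameter subgroups.

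The Lie algebra of $\Spin(9)$ is spanned by the products $P_iP_j$, $i\neq j$, of a symmetric Clifford system $P_0,\dots,P_8$ on $\R^{16}$. After an orthogonal change of the $P_i$ we may assume that $P_0e=e$, and that the component of $u$ in the $-1$ eigenspace of $P_0$ is a multiple of $P_1e=-P_0P_1e$. The vectors $P_jP_1e$, $j\ge2$, span the complement of $e$ in the $+1$ eigenspace. Hence $u=QP_1e$ for a unit vector $Q\in\spann(P_0,P_2,\dots,P_8)$, and $X=QP_1$ satisfies $X^2=-1$.
\end{proof}

Now let $(M,\G)$ be as in Theorem \ref{A}, and let $\sigma:\Sigma\to M$ be the universal cover of a section. Let $\W$ be the group of isometries $w$ of $\Sigma$ such that $\sigma\circ w=g\circ\sigma$ for some $g\in\G$. For $x\in\Sigma$ we write $\G_x$ for the isotropy group of $\sigma(x)$, $\G_x^0$ for its identity component, and $\nu_x$ for the normal space to the orbit at $\sigma(x)$. The following is standard (see \cite[Section 1]{GZ}):
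\begin{itemize}
\item $\sigma$ is totally geodesic. So $\Sigma$ is compact by Myers' theorem, and $\W$ is finite.
\item $\Sigma/\W=M/\G$, and the pointwise stabilizer $\H$ of $\sigma(\Sigma)$ is a principal isotropy group.
\item The slice representation of $\G_x$ on $\nu_x$ is polar, with section $T_x\Sigma$ and polar group $\W_x$.
\end{itemize}
We also use the theorem of Alexandrino and T\"oben \cite[Theorem 1.5]{AT} that a polar action of a compact connected group on a simply connected manifold has no exceptional orbits. It has this well known consequence.

\begin{lem}[Reflection Group]\label{refl}
For all $x\in\Sigma$ we have $\G_x=\G_x^0\H$, and $\W_x$ is the Weyl group of $\G_x^0$. The group $\W$ is generated by reflections.
\end{lem}

\begin{proof}
Modulo $\G_x^0$, any element of $\G_x$ preserves $T_x\Sigma$ and a Weyl chamber in it. It then fixes an interior vector of that chamber. The corresponding orbits have maximal dimension and are therefore principal, so the element lies in $\H$. This proves the first statement. If $\W'$ is the normal subgroup generated by all $\W_x$, then $\W/\W'$ acts freely on $\Sigma/\W'$ with quotient $M/\G$. This quotient is simply connected, because $M$ is and the orbits are connected. Thus $\W=\W'$.
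\end{proof}

\section{Sections and Isotropy Algebras}\label{sections}

The two propositions of this section make up Theorem \ref{B}.

\begin{prop}[Spanning]\label{span}
The isotropy algebras $\fg_x$, $x\in\Sigma$, span $\fg$ as a vector space. In particular, $\W$ is nontrivial.
\end{prop}

\begin{proof}
Let $c$ be a geodesic of $\Sigma$ starting at a regular point. Consider along $\sigma\circ c$ the Killing fields from $\fg$, and the Jacobi fields of $\Sigma$ that are normal to $c$ and vanish at $c(0)$. They span the family of normal Jacobi fields coming from geodesics that leave the orbit of $\sigma(c(0))$ perpendicularly. This family has dimension $\dim M-1$ and a self adjoint Riccati operator. By \cite[Corollary 10]{Wi}, in nonnegative curvature such a family is spanned by its parallel fields and its fields that vanish somewhere. In positive curvature there are no parallel ones.

The Killing fields are normal to the section and the other fields are tangent to it, so a sum of the two vanishes at a point only if both terms do. Hence every $X\in\fg$ is, modulo $\fh$, a sum of elements of the $\fg_{c(t)}$. If $\W$ were trivial, \eqref{direct} would give $\fg_x=\fh$ for all $x$, and $\G$ would act trivially.
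\end{proof}

\begin{prop}[Round Section]\label{round}
There is a linear reflection representation of $\W$ on a Euclidean space $\fa$ whose unit sphere $\Sph$ is equivariantly diffeomorphic to $\Sigma$.
\end{prop}

\begin{proof}
Let $C$ be a closed chamber, $I$ the set of reflections in its faces $F_s$, and $r=|I|$. Since $\Sigma$ is simply connected, the following holds by \cite[Section 10.1]{Dav2}: $(\W,I)$ is a Coxeter system, $C$ is a manifold with corners that meets each $\W$ orbit exactly once, and the stabilizer of $x\in C$ is generated by the $s\in I$ with $x\in F_s$.

\smallskip
\no$\bullet$ \emph{The chamber.} Fix $s\in I$, let $\W'$ be generated by $I-\{s\}$, and put $\Omega=\W'C$. This is a compact connected set with boundary $\W'F_s$. In normal coordinates at $x\in F_s$ it is given by the inequalities $\la w\beta,\cdot\ra\ge0$, $w\in\W'\cap\W_x$, where $\beta$ is the inner normal of $F_s$. (Note that these $w\beta$ are positive roots of $\W_x$.) So $\Omega$ is locally convex. By \cite[Theorem 1.10]{CG}, the distance $d$ to $\partial\Omega$ is concave along geodesics in $\Omega$, and in positive curvature it has a single maximum point $p$. As $p$ is fixed by $\W'$, it lies on all faces of $C$ except $F_s$.

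By concavity, $d$ has positive derivative at any $x\ne p$ in the direction of a shortest path in $\Omega$ to $p$. Having positive derivative is an open and convex condition on tangent vectors. By a partition of unity and averaging we obtain a smooth $\W'$ invariant vector field along which $d$ has positive derivative on $\Omega-\{p\}$, and which is minus the Euler field in normal coordinates near $p$. It is tangent to the faces other than $F_s$, it enters $C$ transversally through $F_s$, and its flow $\eta_t$ contracts $C$ to $p$. For large $t$, the map $x\mapsto e^t\exp_p^{-1}(\eta_t(x))$ is therefore a diffeomorphism from $C$ onto the part of the cone $T_pC$ below a smooth radial graph. A radial stretching now identifies $C$ with the intersection of the unit ball and $\R^{k-r+1}\times[0,\infty)^{r-1}$, with $F_s$ as the spherical part of the boundary.

In particular $r\le k+1$. Let $\fa$ be the sum of the geometric representation of $(\W,I)$ and a trivial one of dimension $k+1-r$. The same argument applies to the chamber $C'$ of $\Sph$. So there is a diffeomorphism $\phi:C\to C'$ of manifolds with corners that preserves the labels of the faces. It extends to an equivariant homeomorphism $\Sigma\to\Sph$.

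\smallskip
\no$\bullet$ \emph{Smoothing.} It is known that $\phi$ can be isotoped so that the extension is a diffeomorphism (\cite[Section 17]{Dav1}, cf.\ \cite{Dav3}). We recall the argument. Call $\phi$ \emph{good} at $x\in C$ if the extension is a local diffeomorphism at $x$. This is an open condition, and it holds in the interior. Let $Z$ be a boundary stratum of $C$, and assume by induction that $\phi$ is good along all strata of smaller dimension. Then the bad points of $Z$ form a compact set $Z_0$.

Equivariant tubular neighborhoods identify $\Sigma$ near $Z$, and $\Sph$ near $\phi(Z)$, with $Z\times\R^j$. Here both chambers become the product of $Z$ with a Weyl chamber, and $\phi$ becomes a map $(\phi',\phi'')$ that is the identity on $Z$. The maps $(\phi'(z,tu),t^{-1}\phi''(z,tu))$ deform $\phi$ near $Z$ to a map $(z,A(z)u)$, where $A(z)$ is a positive diagonal matrix in the coordinates given by the simple roots. Joining $A(z)$ linearly to the identity, we get an isotopy $\phi_t$ from $\phi$ to the identity near $Z$. It preserves faces, it is constant on $Z$, and near the points of $Z-Z_0$ it extends to a smooth equivariant isotopy.

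Multiply the vector field generating $\phi^{-1}\phi_t$ by an invariant cutoff function that is $1$ near $Z_0$ and is supported close to $Z_0$. Composing $\phi$ with the resulting diffeomorphism of $C$ makes it good along $Z$, and does not change it near the other strata of dimension at most $\dim Z$.
\end{proof}

The round metric on $\Sigma=\Sph$ descends to a metric on the section that is invariant under the polar group. By a theorem of Mendes \cite{Me}, any such metric extends to a $\G$ invariant metric on $M$ for which the action is polar with the same section. \emph{From now on we use this metric}, so that $\sigma:\Sph\to M$ is a totally geodesic isometric immersion. Positive curvature will not be needed again.

\section{Gluing the Slice Representations}\label{glue}

Let $\Delta\subset\fa$ contain one unit normal for each mirror of $\W$, and put $\Delta_x=\{\alpha\in\Delta:\alpha(x)=0\}$ for $x\in\Sph$. Since $\dim\fa=k+1\ge3$, we have:
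\begin{itemize}
\item Each mirror $\Sph\cap\alpha^\perp$ is connected.
\item For any $\alpha,\beta\in\Delta$ there is a $z\in\Sph$ with $\Delta_z=\Delta\cap\spann(\alpha,\beta)$.
\end{itemize}

Let $\K_\alpha$ be the pointwise stabilizer of $\sigma(\Sph\cap\alpha^\perp)$, and write $\fk_\alpha=\fh\oplus\fm_\alpha$, orthogonally for a fixed bi-invariant metric on $\G$. For $x\in\Sph\cap\alpha^\perp$, the map $X\mapsto X\alpha$ embeds $\fm_\alpha$ in $\nu_x$. The induced norm $|X|=|\nabla_\alpha X|$ does not depend on $x$, because the Killing field $X$ vanishes on the mirror, so that both $\nabla X$ and $\alpha$ are parallel along it. Let $V_\alpha$ be a copy of $\fm_\alpha$ with this norm. Form the external direct sums
\[
\hg=\fh\oplus\bigoplus_{\alpha\in\Delta}\fm_\alpha,\qquad V=\fa\oplus\bigoplus_{\alpha\in\Delta}V_\alpha,
\]
the second one orthogonal. Let $\hg_x$ and $V_x$ be the corresponding sums with $\Delta_x$ in place of $\Delta$.

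By \eqref{direct}, the natural map $\pi:\hg\to\fg$ restricts to an isomorphism $\hg_x\to\fg_x$ for each $x$, and by Proposition \ref{span} it is onto. Its kernel $\fn$ is the space of \emph{relations}. It has no component in $\fh$, since $\fh\perp\fm_\alpha$ in $\fg$.

We define the bracket of $X\in\fk_\alpha$ and $Y\in\fk_\beta$ to be their bracket in $\hg_z\cong\fg_z$, with $z$ as above, and we extend it bilinearly to $\hg$. Then $\pi$ preserves brackets, $[\hg,\fn]\subset\fn$, and each $\hg_x$ is a Lie subalgebra. We do not claim the Jacobi identity in $\hg$.

By Theorem \ref{dadok}, $V_x$ is isometrically identified with $\R x\oplus\nu_x$. So the slice representation is a representation $\rho_x:\hg_x\to\mathfrak{so}(V_x)$ that annihilates $x$. On $\fa$ it is given by the following rule, which does not involve $x$:
\begin{equation}\label{ona}
Xy=\sum_\alpha\alpha(y)X_\alpha\qquad(y\in\fa).
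\end{equation}
Here $X_\alpha\in V_\alpha$ is the copy of the $\fm_\alpha$ component of $X$.

\begin{lem}[Gluing]\label{gluing}
There is a linear map $\rho:\hg\to\mathfrak{so}(V)$ such that $\rho(X)$ restricts to $\rho_x(X)$ on $V_x$ whenever $X\in\hg_x$.
\end{lem}

\begin{proof}
Suppose that $\Delta_z\subset\Delta_x$. For $\rho_x$, the isotropy algebra of $z\in\fa$ is $\hg_z$ and the normal space to its orbit is $V_z$. So $\rho_x$ and $\rho_z$ are two representations of $\hg_z$ on $V_z$, and they agree on $\fa$. Let $E$ be their difference, and let $y\in\fa$ be regular. Then $E(X)Yy=E(Y)Xy$ for $X,Y\in\hg_z$. Thus $\la E(X)Yy,Zy\ra$ is symmetric in $X,Y$ and skew in $Y,Z$, and therefore zero. As $V_z=\fa\oplus\hg_zy$, we get $E=0$.

For $X\in\fk_\alpha$ we may therefore define $\rho(X)$ on $\fa\oplus V_\beta$ to be $\rho_x(X)$, for any $x\in\Sph\cap\alpha^\perp\cap\beta^\perp$. It remains to see that $\la\rho(X)p,q\ra=-\la p,\rho(X)q\ra$ for $p\in V_\beta$ and $q\in V_\gamma$. If $\alpha,\beta,\gamma$ are linearly dependent, this takes place in a single $V_x$. Otherwise both sides vanish.
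\end{proof}

We write $Xp$ for $\rho(X)p$. Then \eqref{ona} holds for all $X\in\hg$. So $\hg_x$ is the annihilator of $x$ in $\hg$, and we have an orthogonal decomposition
\begin{equation}\label{split}
V=V_x\oplus\hg x\qquad(x\in\Sph).
\end{equation}
The failure of $\rho$ to preserve brackets is measured by the skew-symmetric maps
\[
F(X,Y)=[\rho(X),\rho(Y)]-\rho([X,Y]).
\]

\begin{lem}[Defect]\label{defect}
The maps $F(X,Y)$ have the following properties.
\begin{enumerate}
\item[(a)] They vanish on $\fa$. If $k\ge3$, they vanish identically.
\item[(b)] If $X,Y\in\hg_x$, then $F(X,Y)$ takes values in $\fn x$, and so it vanishes on $(\fn x)^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X,Y\in\hg_x$, then $F(X,Y)$ vanishes on $V_x$. This gives (a), since any two mirrors meet in $\Sph$, and any three do if $k\ge3$. By (a) we have $X(Zx)=[X,Z]x$ for $X\in\hg_x$ and $Z\in\hg$. Hence, for $X,Y\in\hg_x$,
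\[
F(X,Y)(Zx)=\big([X,[Y,Z]]-[Y,[X,Z]]-[[X,Y],Z]\big)x .
\]
The element in parentheses lies in $\fn$ by the Jacobi identity in $\fg$. Now (b) follows from \eqref{split}.
\end{proof}

\section{Relations and Orthogonal Frames}\label{frames}

The goal of this section is to show that $|nx|$ does not depend on $x\in\Sph$ when $n$ is a relation. This is what distinguishes a projective space from a weighted one. We first treat a special kind of relation.

\begin{lem}[Equal Length]\label{equal}
Let $e_0,\dots,e_k\in\Delta$ be an orthonormal basis of $\fa$, and suppose that $n_0+\dots+n_k=0$ in $\fg$, where $n_i\in\fm_{e_i}$. Then $|n_0|=\dots=|n_k|$.
\end{lem}

\begin{proof}
By symmetry it suffices to show that $|n_0|=1$ implies $|n_1|\ge1$. We view the $e_i$ both as points of $\Sph$ and as tangent vectors.

Apply Lemma \ref{circle} to the action of $\K_{e_0}$ on $\R e_0\oplus V_{e_0}$. It yields an $X\in n_0+\fh$ such that $s=\exp(\pi X)$ reverses the normal $e_0$ of the mirror. Thus $s\circ\sigma=\sigma\circ r$, where $r$ is the reflection in $e_0^\perp$, and $s^2\in\H$.

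On the other hand $X\in\fh-n_1-\dots-n_k$, so $X$ also vanishes at the pole $\sigma(e_0)$ of that mirror. Let $\K$ be the isotropy group and $\nu$ the slice at this pole. The curve $\exp(tX)e_1$, $0\le t\le\pi$, runs in the unit sphere of $\nu$ from $e_1$ to $se_1$ with speed $|n_1|$. So it is enough to prove that $se_1=-e_1$ in $\nu$.

Let $\L\subset\K$ be the isotropy group of $e_1\in\nu$. It is the pointwise stabilizer of the image under $\sigma$ of the great circle through $e_0$ and $e_1$. Since $r$ maps this circle to itself and reverses it, $s$ normalizes $\L$ and $s\notin\L$. Hence $s$ is an involution of the fixed space $\nu^{\L}$, and we have to show that it fixes no unit vector there.

The action of $\L$ on the normal space of the orbit $\K e_1\subset\nu$ at $e_1$ is polar with section $\spann(e_1,\dots,e_k)$, so its fixed vectors lie in this section. They are annihilated by $\fm_{e_2},\dots,\fm_{e_k}$, and hence are multiples of $e_1$. The $\L$ fixed tangent vectors of $\K e_1$ come from the centralizer of $\L$ in $\K$. Consequently the orbit of $e_1$ under this centralizer is open, as well as closed, in the unit sphere of $\nu^{\L}$. Up to sign, it therefore contains every unit vector of $\nu^\L$. So all these vectors have isotropy group $\L$, and none of them is fixed by $s$.
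\end{proof}

\begin{prop}[Conformality]\label{conformal}
There is an inner product on $\fn$ such that
\[
\la mx,ny\ra=\la m,n\ra\la x,y\ra\qquad\text{for all } m,n\in\fn,\ x,y\in\fa .
\]
\end{prop}

\begin{proof}
The space $\fn$ is an $\H$ submodule of $\bigoplus\fm_\alpha$. Let $n\ne0$ lie in one of its isotypic components. Lemma \ref{disjoint}, applied to the slice representations at generic points of the intersections of two mirrors, shows that the $\alpha$ with $n_\alpha\neq0$ are mutually perpendicular. They also span $\fa$, for otherwise $n$ would lie in some $\hg_x$, on which $\pi$ is injective. So Lemma \ref{equal} applies, and
\[
|nx|^2=\sum_\alpha\alpha(x)^2|n_\alpha|^2
\]
is a positive multiple of $|x|^2$. Different isotypic components have orthogonal images in each $V_\alpha$, so the same is true for every nonzero $n\in\fn$. Define the norm on $\fn$ by $|nx|=|n||x|$. The claim follows by polarization, since $\la mx,ny\ra=\sum\alpha(x)\alpha(y)\la m_\alpha,n_\alpha\ra$ is symmetric in $m,n$ and in $x,y$ separately.
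\end{proof}

\section{The Division Algebra and the Models}\label{algebra}

Let $\A=\R\oplus\fn$ be the orthogonal sum, made into an algebra with unit $1$ by
\[
mn=-\la m,n\ra+\tfrac12[m,n]\qquad(m,n\in\fn).
\]
An element $u=t+n\in\A$ operates on $V$ as $t+\rho(n)$. By Proposition \ref{conformal}, $u\otimes x\mapsto ux$ embeds $\A\otimes\fa$ isometrically in $V$. We denote the image by $\A\fa$ and its orthogonal complement by $U$.

For $X\in\hg$ define $D_X:\A\to\A$ by $D_X1=0$ and $D_Xn=[X,n]$. By Lemma \ref{defect}(a),
\begin{equation}\label{leibniz}
X(ux)=(D_Xu)x+u(Xx)\qquad(u\in\A,\ x\in\fa).
\end{equation}
If $X\in\fk_\alpha$ and $x\in\Sph\cap\alpha^\perp$, the last term vanishes, which shows that $D_X$ is skew-symmetric. By linearity, \emph{every $D_X$ is skew-symmetric}.

\begin{proof}[Proof of Theorem \ref{C}]
We proceed in four steps.

\smallskip
\no$\bullet$ \emph{The action on $\A\fa$.} Let $n\in\fn$, $x,y\in\fa$ and $X\in\hg$. Then $\la n(nx),y\ra=-|n|^2\la x,y\ra$, and \eqref{leibniz} gives
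\[
\la n(nx),Xx\ra=-\la nx,n(Xx)\ra=-\la nx,X(nx)\ra+\la nx,(D_Xn)x\ra=0 .
\]
For regular $x$ we have $V=\fa\oplus\hg x$, so $n(nx)=-|n|^2x$. By linearity this holds for all $x\in\fa$. Polarizing, and adding the identity $m(nx)-n(mx)=[m,n]x$, we get
\[
m(nx)=(mn)x .
\]
Thus $\fn$ acts on $\A\fa$ by left multiplication, and it preserves $U$.

\smallskip
\no$\bullet$ \emph{The basic identity.} Let $X\in\fk_\alpha$ and $p=X\alpha\in V_\alpha$. For each $\beta$, Lemma \ref{defect}(b) applies to $X$ and $\fk_\beta$ at some point $x\perp\alpha$, and $\fn x$ is perpendicular to $\A\alpha\oplus U$. Hence
\begin{equation}\label{vanish}
F(X,Y)\ \text{ vanishes on }\ \A\alpha\oplus U\ \text{ for all } Y\in\hg .
\end{equation}
For $m,n\in\fn$ put $\delta_X(m,n)=D_X(mn)-(D_Xm)n-m(D_Xn)$. Using \eqref{leibniz} and $Xx=\alpha(x)p$, we compute
\begin{equation}\label{formula}
F(X,m)(nx)=\delta_X(m,n)\,x+\alpha(x)\big((mn)p-m(np)\big).
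\end{equation}
By \eqref{vanish} the left side is zero for $x=\alpha$. Therefore
\begin{equation}\label{basic}
m(np)-(mn)p=\delta_X(m,n)\,\alpha .
\end{equation}

\smallskip
\no$\bullet$ \emph{Hurwitz's theorem.} We have $\delta_X(n,n)=2\la D_Xn,n\ra=0$, so \eqref{basic} gives $n(np)=-|n|^2p$. The vectors $p$ and $\fa$ together span $V$. Hence $\rho(n)^2=-|n|^2$ on all of $V$, and each $u\in\A$ multiplies lengths by $|u|$. On $\A\fa$ this says that $|uv|=|u||v|$. By Hurwitz's theorem (see \cite{Ba}), $\A$ is one of $\R,\C,\Ham,\Oct$, and $\fn$ is its imaginary part.

Since $p$ is perpendicular to $\fa$ and to $\fn y$ for all $y\in\alpha^\perp\subset\fa$, we can write $p=a\alpha+q$ with $a\in\fn$ and $q\in U$. Then \eqref{basic} splits into
\begin{equation}\label{two}
m(nq)=(mn)q,\qquad \delta_X(m,n)=m(na)-(mn)a .
\end{equation}
The vectors $q$ span $U$, so $U$ is a left $\A$ module.

\smallskip
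\no$\bullet$ \emph{The two cases.} Suppose that $\A$ is associative. Then $V$ is an $\A$ module and $\delta_X=0$. By \eqref{vanish} and \eqref{formula} we get $F(X,m)=0$ for all $m\in\fn$. So $\rho(\hg)$ normalizes $\rho(\fn)$, and therefore so does each $F(X,Y)$. Let $X\in\fk_\alpha$ and write $[F(X,Y),\rho(n)]=\rho(n')$. Applying this to $\alpha$ and using \eqref{vanish}, we find $n'=0$. Thus $F(X,Y)$ is $\A$ linear. As it vanishes on $\fa$ and on $U$, it is zero.

Suppose that $\A=\Oct$. A nonzero module $U$ would force $\A$ to be associative, so $V=\A\fa$. If $k\ge3$, then $F=0$, and so $m(nu)-n(mu)=(mn-nm)u$ for all $u\in\A$. Adding $m(nu)+n(mu)=-2\la m,n\ra u$ would again show that $\A$ is associative. Hence $k=2$ and $V=\Oct^3$.
\end{proof}

We now construct the model $M'$, a totally geodesic isometric immersion $\sigma':\Sph\to M'$, and a homomorphism $\tau$ from $\fg$ to the Lie algebra of the isometry group of $M'$.

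\smallskip
If $\A$ is associative, let $M'$ be the unit sphere of $V$ when $\A=\R$, and its quotient by the unit scalars when $\A=\C$ or $\Ham$. Let $\sigma'$ be the natural map. It is totally geodesic and isometric because $\fa\perp\fn\fa$. The fields $\rho(X)$ normalize the scalars, so they descend to Killing fields on $M'$, and $\rho(\fn)$ descends to zero. Since $F=0$, we obtain a homomorphism $\tau$ on $\fg=\hg/\fn$.

\smallskip
If $\A=\Oct$, let $\mathcal J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\Oct$. Let $M'\subset\mathcal J$ be the Cayley plane of idempotents of trace one, with the metric $\frac12\tr(Z^2)$ on tangent vectors $Z$. We write elements of $V=\Oct^3$ as rows, and put $\sigma'(x)=x^Tx$. We use Freudenthal's description of the Lie algebra $\mathfrak f_4$ of the isometry group of $M'$ (see \cite[Section 4.2]{Ba}): it consists of the maps
\begin{equation}\label{f4}
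Z\mapsto \theta Z+ZS-SZ\qquad(Z\in\mathcal J),
\end{equation}
where $\theta$ is a derivation of $\Oct$, applied to each entry, and $S$ is a traceless skew-Hermitian matrix.

For $X\in\hg$ define a matrix $S_X$ by $Xx=xS_X$ for all $x\in\fa$. If $X\in\fk_\alpha$, then $S_X=a\,\alpha^T\alpha$ with $a$ as in \eqref{two}. So $S_X$ is always symmetric with imaginary entries, and \eqref{leibniz} reads $Xp=D_Xp+pS_X$ for $p\in V$. Put
\[
\tau(X)Z=D_XZ+ZS_X-S_XZ .
\]

\begin{lem}[Cayley Model]\label{cayley}
The map $\tau$ induces a homomorphism $\fg\to\mathfrak f_4$.
\end{lem}

\begin{proof}
For $n\in\fn$ we have $S_n=n\cdot\mathrm{Id}$ and $D_nu=nu-un$, so $\tau(n)=0$. For $X\in\fk_\alpha$, the map $\tau(X)$ has the form \eqref{f4} with
\[
\theta=D_X-\tfrac13\ad a,\qquad S=S_X-\tfrac13a\cdot\mathrm{Id}.
\]
Since the associator of $\Oct$ is alternating,
\[
[a,mn]-[a,m]n-m[a,n]=3\big(m(na)-(mn)a\big).
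\]
Comparing with \eqref{two} shows that $\theta$ is a derivation. Hence $\tau(\hg)\subset\mathfrak f_4$.

For $p,q\in V$ put $p\circ q=p^*q+q^*p\in\mathcal J$. For a real row $x$ we have
\[
D_X(x^Tp)+(x^Tp)S_X-S_X(x^Tp)=x^T(Xp)+(Xx)^*p,
\]
because $S_Xx^T=-(Xx)^*$. Adding the conjugate transpose gives
\begin{equation}\label{product}
\tau(X)(x\circ p)=x\circ Xp+Xx\circ p\qquad(x\in\fa,\ p\in V).
\end{equation}
In particular $\tau(X)\tau(Y)(x\circ x)=2\,x\circ X(Yx)+2\,Xx\circ Yx$. By Lemma \ref{defect}(a), the element $E=[\tau(X),\tau(Y)]-\tau([X,Y])$ of $\mathfrak f_4$ therefore annihilates all real symmetric matrices. When $E$ is written in the form \eqref{f4}, its matrix $S$ is then scalar and traceless, hence zero. So $E$ is a derivation $\theta$ of $\Oct$.

It suffices to show that $\theta=0$ when $X$ and $Y$ lie in a common $\hg_x$. In that case \eqref{product} gives $E(x\circ p)=x\circ F(X,Y)p$. This vanishes by Lemma \ref{defect}(b), since $x\circ nx=0$ for $n\in\fn$. Taking $p=ny$ with $0\neq y\in\fa$ perpendicular to $x$, we get $(\theta n)(x^Ty-y^Tx)=0$. Thus $\theta=0$.
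\end{proof}

The following is the precise form of Theorem \ref{D}.

\begin{prop}[Same Data]\label{data}
For each $x\in\Sph$, the isotropy algebra of $\sigma'(x)$ under $\tau$ is $\fg_x$. Moreover, there is a $\fg_x$ equivariant linear isometry $I_x$ from $\nu_x$ onto the normal space of the orbit at $\sigma'(x)$, with $I_x\circ d\sigma=d\sigma'$.
\end{prop}

\begin{proof}
Let $x^\perp$ be the orthogonal complement of $x$ in $V$. Define $j:x^\perp\to T_{\sigma'(x)}M'$ to be the differential of the projection in the associative case, and $j(p)=x\circ p$ in the Cayley case. In both cases $j$ is onto, has kernel $\fn x$, and is isometric on the complement of its kernel. (In the Cayley case, choose the basis of $\fa$ so that $x=(1,0,0)$.) It agrees with $d\sigma'$ on $T_x\Sph$, it commutes with $\hg_x$, and it maps $Xx$ to the value of the Killing field of $X$ at $\sigma'(x)$; see \eqref{product}.

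This value is zero exactly when $Xx\in\fn x$, that is, when $X\in\fn+\hg_x$. By \eqref{split}, $x^\perp$ is the orthogonal sum of $\nu_x$ and $\hg x\supset\fn x$. So the restriction $I_x$ of $j$ to $\nu_x$ has the required properties.
\end{proof}

\section{The Equivariant Diffeomorphism}\label{recognition}

The universal covering group $\tilde\G$ of $\G$ acts on $M$, and by means of $\tau$ it acts isometrically on $M'$. Let $\tilde\H$ and $\tilde\G_x$ be the preimages of $\H$ and $\G_x$, and let $C\subset\Sph$ be a closed chamber.

\begin{lem}[Isotropy]\label{isotropy}
For each $x\in\Sph$, the group $\tilde\G_x$ fixes $\sigma'(x)$.
\end{lem}

\begin{proof}
By Proposition \ref{data} this is true for $\tilde\G_x^0$, and by Lemma \ref{refl} we have $\tilde\G_x=\tilde\G_x^0\tilde\H$. So we must show that $\tilde\H$ fixes $\sigma'(\Sph)$ pointwise. Each of its normal subgroups $\tilde\H\cap\tilde\G^0_x$ does, since by Proposition \ref{data} it fixes $\sigma'(x)$ and $d\sigma'(T_x\Sph)$. We claim that these subgroups generate $\tilde\H$.

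They contain $\tilde\H^0$. The regular part of $M$ is $\tilde\G/\tilde\H\times\mathrm{int}\,C$, with fundamental group $\tilde\H/\tilde\H^0$. Its complement is a finite union of submanifolds of codimension at least two. Those of codimension two lie over the open faces of $C$ with $\dim V_\alpha=1$. Since $M$ is simply connected, transversality shows that $\tilde\H/\tilde\H^0$ is normally generated by the small circles linking these submanifolds. Such a circle is an orbit of some $\tilde\G_x^0$, and so it is represented by an element of $\tilde\H\cap\tilde\G_x^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Each orbit in $M$ contains $\sigma(x)$ for exactly one $x\in C$. By Lemma \ref{isotropy},
\[
f(g\sigma(x))=g\sigma'(x)\qquad(g\in\tilde\G,\ x\in C)
\]
is a well defined equivariant map $f:M\to M'$.

Fix $x\in C$. Any small $w\in\nu_x$ can be written as $h\,d\sigma(y)$, with $h\in\tilde\G_x^0$ and $y$ in the Weyl chamber $T_xC$. Since $\sigma$ and $\sigma'$ preserve geodesics,
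\[
f(\exp w)=h\,\sigma'(\exp_x y)=\exp(I_xw).
\]
Hence $f$ maps $\exp(Y)\exp(w)$ to $\exp(Y)\exp(I_xw)$, for $Y$ in a complement of $\fg_x$ in $\fg$. By Proposition \ref{data}, small pairs $(Y,w)$ serve in this way as coordinates near both $\sigma(x)$ and $\sigma'(x)$. So $f$ is a local diffeomorphism at $\sigma(x)$, and by equivariance everywhere. As $M$ is compact and $M'$ is simply connected, $f$ is a diffeomorphism.

It follows that the action of $\tilde\G$ on $M'$ factors through $\G$, and that $\sigma'$ meets every orbit. It meets them perpendicularly by Proposition \ref{data}. Thus the action on the rank one symmetric space $M'$ is polar.
\end{proof}

\begin{rem}
Curvature entered only through Theorem \ref{B}. So the conclusion of Theorem \ref{A} holds for every closed simply connected polar manifold of cohomogeneity at least two whose sections have constant positive curvature and whose isotropy algebras along a section span $\fg$. The proof also shows why the Cayley plane is confined to cohomogeneity two: only there can three mirrors fail to meet.
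\end{rem}

\end{document}
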